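\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dm}{\partial^{\mathbf m}}

\title{\bf Nonlinear cosmological dynamics of mimetic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which expanding cosmologies of mimetic gravity remain stable in the full nonlinear theory, with no symmetry imposed on the perturbations. For an arbitrary non-negative potential, a flat Friedmann-Robertson-Walker solution on the three-torus is stable if and only if $\int t\,a^{-2}dt$ converges, a condition which depends on the potential alone. When it holds, small perturbations never form caustics and the universe locally approaches the homogeneous solution. When it fails, arbitrarily small perturbations collapse to a curvature singularity. The stability theorem extends to an independently moving fluid with $0<w<1/3$, and to radiation when the conformal time is finite. For the inverse square potential $V=\alpha\phi^{-2}$, with or without radiation, the scaling solution is stable exactly when $\kappa^2\alpha>1$, although the homogeneous phase-space analysis finds an attractor for every $\alpha>0$. We also settle the power-law and exponential cases, and prove that the Big Rip of $V\propto(1+\beta\phi^2)^{-2}$, $\beta<0$, is nonlinearly stable.
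\end{abstract}

\tableofcontents

\section{Introduction}

Dark matter and dark energy are known only through their gravitational effects, so it is natural to ask whether both could come from a modification of gravity. Mimetic gravity \cite{CM} is an economical proposal of this kind. It contains a scalar field whose gradient has unit norm, and the Lagrange multiplier enforcing this constraint gravitates like dust. A potential for the field adds a negative pressure and can drive accelerated expansion \cite{CMV}. A closely related class of theories appeared earlier in \cite{LSV}, and reviews can be found in \cite{SVM,Malaeb}.

The homogeneous dynamics was analyzed by Dutta, Khyllep, Saridakis, Tamanini and Vagnozzi \cite{Dutta}. They classified the critical points of flat Friedmann-Robertson-Walker (FRW) cosmology for a general potential, and singled out the inverse square potential. In that model the radiation and matter eras are followed by a scaling attractor, at which the two dark components have comparable densities. Their stability statements concern homogeneous and isotropic perturbations, and they left the inhomogeneous problem open.

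The distinction matters because mimetic matter moves on geodesics and has zero sound speed. Its flow lines can focus into caustics, where the theory breaks down \cite{LSV,Barvinsky,BR,Gorji}. Linear scalar perturbations have been solved exactly \cite{LSV,CMV}. In particular, it was found in \cite{LSV} that on a scaling background the subhorizon density contrast behaves as $a^{1+3w_{\rm eff}}$, which points to a threshold at $w_{\rm eff}=-1/3$. Linear theory, however, can neither exclude caustics nor prove that they form.

Nonlinear stability theorems are available for related systems. With a positive cosmological constant they cover dust \cite{HS,Friedrich}, which includes the mimetic theory with constant potential, as well as fluids with $0<w\le1/3$ \cite{Speck12,LVK,Oliynyk}. Power-law inflation driven by a canonical scalar field was treated in \cite{Ringstrom}. Integral conditions on the scale factor for test fluids on a fixed spacetime were found in \cite{Speck13}, and decelerated backgrounds were studied in \cite{FOOW}. Recently, Einstein-de Sitter asymptotics were shown to be stable for a polytropic fluid, thanks to its pressure \cite{BFW}. None of these results covers a non-constant mimetic potential, and we are not aware of a previous nonlinear stability theorem in that setting.

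In this work we give a necessary and sufficient condition for nonlinear stability, valid for every smooth non-negative potential. The key observation is that, in suitable variables, the potential cancels from the exact perturbation equations. It acts only through the expansion rate, which damps the perturbations. This makes it possible to treat scaling, de Sitter-like and phantom solutions with a single energy estimate.

Section \ref{sec:mimetic} sets up the field equations and the background solutions. Section \ref{sec:analysis} contains the two main theorems and their application to the potentials considered in \cite{Dutta}. The physical consequences are discussed in section \ref{sec:implications}, and we conclude in section \ref{sec:conclusions}. The proofs are given in the appendices.

\section{Mimetic gravity and cosmology}
\label{sec:mimetic}

With signature $(+,-,-,-)$, the field equations are \cite{CMV,Dutta}
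\begin{equation}
\kappa^{-2}G_{\mu\nu}=\lambda\,\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu}+T_{\mu\nu},\qquad
\partial^\mu\phi\,\partial_\mu\phi=1,\qquad
\nabla^\mu(\lambda\partial_\mu\phi)+\frac{dV}{d\phi}=0 .
\label{field}
\end{equation}
We set $\kappa=1$, and restore it by $V\to\kappa^2V$. The potential is smooth and non-negative on an interval $[t_0,t_f)$, with $t_f\le\infty$. A finite $t_f$ allows for a pole.

The tensor $T_{\mu\nu}$ either vanishes or describes a conserved perfect fluid with density $\rho>0$ and pressure $w\rho$, where $0<w\le1/3$. The fluid may move relative to the mimetic matter and may have vorticity. Pressureless baryons that are initially comoving with the mimetic matter follow the same geodesics, and their density simply adds to $\lambda$. We include them in $\lambda$ throughout.

The vector $\nabla\phi$ is unit and geodesic, so its flow provides coordinates in which
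\begin{equation}
ds^2=dt^2-h_{ab}\,dx^adx^b,\qquad \phi=t .
\end{equation}
The spatial slices are taken to be the torus $\mathbb T^3$ of period $2\pi$. Let $e_i$ be an orthonormal frame of $h$ with dual coframe $\omega^i$, and let $k_{ij}$ be the frame components of $\frac12\dot h$. The expansion is $\theta=\tr k$. We propagate the frame in parallel, and write the Levi-Civita connection $D$ of $h$ in terms of one-forms $\gamma^i=\gamma_{ij}\omega^j$:
\begin{equation}
\dot e_i=-k_{ij}e_j,\qquad d\omega^i+\epsilon_{ijk}\gamma^j\wedge\omega^k=0 .
\label{frame}
\end{equation}
The Ricci tensor $R_{ij}$ and scalar curvature $R$ of $h$ are then given by
\begin{equation}
(R_{ij}-\tfrac12R\delta_{ij})\,\omega^j=\star\,(d\gamma^i+\tfrac12\epsilon_{ijk}\gamma^j\wedge\gamma^k),
\label{curv}
\end{equation}
where $\star$ is the Hodge dual.

Let $U_i$ be the spatial components of the fluid four-velocity, $U^0=(1+|U|^2)^{1/2}$ and $v=U/U^0$. The total energy density, momentum density and stress are
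\begin{equation}
\begin{gathered}
\mu=\lambda+V+\rho+(1+w)\rho|U|^2,\qquad J_i=(1+w)\rho\,U^0U_i,\\
S_{ij}=(w\rho-V)\delta_{ij}+(1+w)\rho\,U_iU_j,\qquad S=S_{ii}.
\end{gathered}
\end{equation}
Equations \eqref{field} split into the constraints
\begin{equation}
R+\theta^2-|k|^2=2\mu,\qquad D_i\theta-D_jk_{ij}=J_i,
\label{constraints}
\end{equation}
and the evolution equations
\begin{align}
\dot k_{ij}+\theta k_{ij}+R_{ij}&=S_{ij}+\tfrac12(\mu-S)\delta_{ij},\label{kdot}\\
\dot\lambda+\theta\lambda&=-\dot V .\label{ldot}
\end{align}
The time derivative of the second relation in \eqref{frame} gives $\dot\gamma_{ij}+\gamma_{im}k_{mj}=\epsilon_{imn}D_mk_{jn}$. Transposing the right-hand side with the momentum constraint, and separately combining the trace of \eqref{kdot} with the Hamiltonian constraint, we obtain
\begin{align}
\dot\gamma_{ij}+\gamma_{im}k_{mj}&=\epsilon_{jmn}D_mk_{in}-\epsilon_{ijl}J_l,\label{gdot}\\
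\dot\theta&=-|k|^2-\tfrac12(\mu+S).\label{ray}
\end{align}
In terms of $\psi=\frac{\sqrt w}{1+w}\ln\rho$, the fluid equations take the symmetric form
\begin{equation}
\begin{aligned}
U^0\dot\psi+U_je_j\psi+\sqrt w\,\big(v_i\dot U_i+D_jU_j+\theta U^0\big)&=0,\\
(\delta_{li}-v_lv_i)\big(U^0\dot U_i+U_jD_jU_i+U^0k_{ij}U_j\big)+\sqrt w\,\big(e_l\psi+v_l\dot\psi\big)&=0 .
\end{aligned}
\label{euler}
\end{equation}
Initial data consist of smooth $(h,k,\lambda,\rho,U)$ on $\{\phi=t_0\}$ satisfying \eqref{constraints}. Appendix \ref{app:local} shows that they determine a unique local solution.

For a flat FRW solution, $h=a^2\delta$, $k=H\id$ and $U=0$. Denoting background values by a bar, we have
\begin{equation}
3H^2=\bar\lambda+V+\bar\rho,\qquad 2\dot H+3H^2=V-w\bar\rho,\qquad \bar\rho\propto a^{-3(1+w)} .
\label{friedmann}
\end{equation}
By an \emph{expanding background} we mean such a solution with $a(t_0)=1$, $H(t_0)>0$ and $\bar\rho(t_0)<3H(t_0)^2$. The sign of $\bar\lambda$ is not restricted.

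Without the fluid, $a^{3/2}$ obeys a linear equation \cite{CMV}. We use it to attach to each potential a function $u$ and a number $\cI\in(0,\infty]$:
\begin{equation}
\ddot u=\tfrac34Vu,\quad u(t_0)=\dot u(t_0)=1,\qquad
\cI=\int_{t_0}^{t_f}\frac{\tau}{u^{4/3}}\,dt,\qquad \tau\equiv1+t-t_0 .
\label{criterion}
\end{equation}
In what follows $c$ and $C$ denote positive constants that do not depend on time or on the perturbation, and $f\asymp g$ means $cg\le f\le Cg$.

\begin{lemma}\label{lem:bg}
Every expanding background exists on $[t_0,t_f)$, and satisfies
\begin{equation}
H\ge \frac c\tau,\qquad \dot a^2\ge \frac ca,\qquad
\Big|\frac{\dot u}{u}-\frac32H\Big|\le \frac{C}{\tau^{1+c}},\qquad a^{3/2}\asymp u .
\label{bgbounds}
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:bg}. The lemma shows that $\cI<\infty$ is equivalent to $\int\tau a^{-2}dt<\infty$, for any expanding background of the given potential.

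\section{Nonlinear stability analysis}
\label{sec:analysis}

Fix an expanding background. A prime denotes $d/d\eta=a\,d/dt$, and $\cH=aH$. We introduce the variables
\begin{equation}
\begin{gathered}
E_i=ae_i,\qquad \Gamma=a\gamma,\qquad K=a(k-H\id),\qquad \Theta=\tr K,\\
\cR=a^2(\lambda-\bar\lambda)-2\cH\Theta,\qquad \zeta=\psi-\bar\psi,\qquad Y=(\zeta,U),
\end{gathered}
\label{variables}
\end{equation}
and the background function $\varrho=a^2\bar\rho\propto a^{-1-3w}$. If there is no fluid, $Y$ and $\varrho$ are omitted. The symbol $*$ denotes a bilinear contraction with constant coefficients, and $O(Y^n)$ is a smooth function of $Y$ alone that vanishes to order $n$ at the origin.

With $\ell=\lambda-\bar\lambda$, $\hat k=k-H\id$ and $\hat\theta=\tr\hat k$, subtracting the background from \eqref{ldot}, \eqref{ray} and \eqref{constraints} gives
\begin{align}
\dot\ell&=-3H\ell+\big[2\dot H+(1+w)\bar\rho\big]\hat\theta-\hat\theta\ell,\\
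\dot{\hat\theta}&=-2H\hat\theta-|\hat k|^2-\tfrac12\ell+\bar\rho\,O(Y),\\
\tfrac12R&=\ell-2H\hat\theta+\tfrac12(|\hat k|^2-\hat\theta^2)+\bar\rho\,O(Y).
\end{align}
In the derivative of $\ell-2H\hat\theta$ the terms containing $\dot H$ cancel. We use the last relation to eliminate $R$ from \eqref{kdot}, after splitting $R_{ij}$ as in \eqref{curv}. Together with \eqref{frame}, \eqref{gdot} and \eqref{euler}, this yields the exact system
\begin{align}
E_i'&=-K_{ij}E_j,\label{sysE}\\
\Gamma_{ij}'&=\epsilon_{jmn}E_mK_{in}+\Gamma*K+\varrho\,O(Y),\label{sysG}\\
K_{ij}'+2\cH K_{ij}&=-\epsilon_{jmn}E_m\Gamma_{in}-\tfrac12\cR\,\delta_{ij}+K*K+\Gamma*\Gamma+\varrho\,O(Y),\label{sysK}\\
\cR'&=-\Theta\cR+2\cH(|K|^2-\Theta^2)+(1+w)\varrho\,\Theta+\cH\varrho\,O(Y),\label{sysR}\\
\mathsf M^0Y'+\mathsf M^jE_jY&=-(1-3w)\cH\,(0,v)+\mathsf F .\label{sysY}
\end{align}
Here
\begin{equation}
\mathsf M^0=\begin{pmatrix}U^0&\sqrt w\,v^T\\ \sqrt w\,v&U^0(\id-vv^T)\end{pmatrix},\qquad
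\mathsf M^j=\begin{pmatrix}U_j&\sqrt w\,\delta_j^T\\ \sqrt w\,\delta_j&U_j(\id-vv^T)\end{pmatrix},
\end{equation}
where $\delta_j$ is the $j$th unit vector, and $\mathsf M^0$ is positive definite. The source $\mathsf F$ is a sum of terms $K$ and $\Gamma*U$, with coefficients that are smooth functions of $U$.

The potential no longer appears. When $\cH$ is large, friction keeps $K$ of order $1/\cH$ times the spatial curvature. One therefore expects the accumulated deformation of the metric to be governed by $\int d\eta/\cH$, which is at most $C\cI$ by Lemma \ref{lem:bg}. The theorems below make this precise.

\subsection{Mimetic gravity with a general potential}

Let $\|\cdot\|_s$ be the Sobolev norm of $H^s(\mathbb T^3)$. At $t_0$ we take the frame $e_i=(h^{-1/2})^{ia}\partial_a$, and define the size of a perturbation as
\begin{equation}
\varepsilon=\Big(\|h-\delta\|_{s+1}+\|k-H\id\|_s+\|\lambda-\bar\lambda\|_s+\|\rho-\bar\rho\|_s+\|U\|_s\Big)_{t=t_0} .
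\end{equation}
There are many such data. For instance, any metric $h$ can be combined with $k=H\id$, $\rho=\bar\rho$, $U=0$ and $\lambda=\bar\lambda+R/2$.

\begin{theorem}[Stability]\label{thm:stab}
Fix an expanding background and an integer $s\ge3$, and suppose that $\cI<\infty$. If radiation $(w=1/3)$ is present, suppose also that $\int_{t_0}^{t_f}u^{-2/3}dt<\infty$. Then all smooth data with sufficiently small $\varepsilon$ develop into a smooth solution on $[t_0,t_f)\times\mathbb T^3$, with
\begin{align}
\|a^{-2}h-\delta\|_s+\|\rho/\bar\rho-1\|_s+\|U\|_s&\le C\varepsilon,\label{bound1}\\
\|H^{-1}k-\id\|_{s-1}+H^{-2}\|\lambda-\bar\lambda\|_{s-1}&\le C\varepsilon\,\tau^2/a^2 .\label{bound2}
\end{align}
The metric $a^{-2}h$ converges in $H^s$ as $t\to t_f$. If $t_f=\infty$, then $\tau/a\to0$, and all timelike and null geodesics are future complete.
\end{theorem}

\begin{theorem}[Collapse]\label{thm:coll}
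Suppose that $\cI=\infty$, so that in particular $t_f=\infty$.
\begin{enumerate}
\item[(i)] Every expanding background without the fluid has smooth perturbations, supported in a ball and arbitrarily small for every $s$, for which $\lambda$ and the Kretschmann scalar diverge at a finite time.
\item[(ii)] Let $V$ be non-increasing. In any smooth solution, with or without the fluid, suppose that at one point
\begin{equation}
\lambda>0,\qquad \lambda+V>\theta^2/3 .
\label{overdense}
\end{equation}
Then the mimetic flow line through that point is future incomplete. More precisely, $\lambda\ge\lambda_*(t)$ along it, where $\lambda_*$ diverges at a finite time and depends only on $V$ and on the values of $\phi,\lambda,\theta$ at the point.
\item[(iii)] Let $V$ be non-increasing. Every expanding background with radiation and $\bar\lambda(t_0)>0$ has smooth perturbations, arbitrarily small for every $s$, whose development contains a point satisfying \eqref{overdense}.
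\end{enumerate}
\end{theorem}

The proofs are given in Appendices \ref{app:stab} and \ref{app:coll}. Their content can be summarized as follows.
\begin{itemize}
\item For a universe of mimetic matter and comoving baryons, Theorems \ref{thm:stab} and \ref{thm:coll}(i) give a complete answer: \emph{an expanding background is nonlinearly stable if and only if $\cI<\infty$}.
\item Define the local density parameters $\Omega_\lambda=3\lambda/\theta^2$ and $\Omega_\phi=3V/\theta^2$. For $t_f=\infty$, estimate \eqref{bound2} is a cosmic no-hair statement: the shear and the perturbation of $\lambda$ decay in Hubble units, uniformly in space.
\item Condition \eqref{overdense} reads $\Omega_\lambda>0$, $\Omega_\lambda+\Omega_\phi>1$. It is an open condition and requires neither symmetry nor smallness. For non-increasing potentials the instability is therefore not an artifact of special initial data.
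\end{itemize}

Table \ref{tab:results} lists the outcome for the potentials of \cite{Dutta}, which we now examine in turn. We take $t_0>0$.

\begin{table}[ht]
\centering
\begin{tabular}{llcl}
\hline\hline
$V(\phi)$ & Range & $\cI$ & Nonlinear behavior\\
\hline
$\alpha\phi^{-2}$ & $\kappa^2\alpha>1$ & finite & stable scaling solution\\
 & $0<\kappa^2\alpha\le1$ & $\infty$ & unstable\\[1ex]
$V_0\phi^n$ & $n>-2$ & finite & stable, future complete\\
 & $n<-2$ & $\infty$ & unstable\\[1ex]
$V_0e^{\alpha\phi}$ & $\alpha\ge0$ & finite & stable, future complete\\
 & $\alpha<0$ & $\infty$ & unstable\\[1ex]
$\alpha(1+\beta\phi^2)^{-2}$ & $\beta<0$, $\phi<|\beta|^{-1/2}$ & finite & stable Big Rip\\
 & $\beta<0$, $\phi>|\beta|^{-1/2}$ & $\infty$ & unstable\\
 & $\beta>0$ & $\infty$ & unstable\\
\hline\hline
\end{tabular}
\caption{Nonlinear stability of expanding backgrounds, for positive potentials and $\phi>0$. The stable entries hold without the fluid and for every $0<w\le1/3$. The unstable entries hold without the fluid, and with radiation if $\bar\lambda(t_0)>0$.}
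\label{tab:results}
\end{table}

\subsection{Mimetic gravity with an inverse square potential}

For $V=\alpha\phi^{-2}$ the function $u$ is a combination of $t^{3\nu/2}$ and $t^{1-3\nu/2}$, where
\begin{equation}
\nu=\tfrac13\big(1+\sqrt{1+3\kappa^2\alpha}\,\big).
\end{equation}
Since $u$ is unbounded, the growing mode is present. Lemma \ref{lem:bg} then gives $a\asymp t^\nu$ and $tH\to\nu$, so every expanding background approaches the scaling point called $A_{5+}$ in \cite{Dutta}.

Both integrals in Theorem \ref{thm:stab} converge exactly when $\nu>1$, that is when
\begin{equation}
\kappa^2\alpha>1 .
\end{equation}
In this range every sufficiently small perturbation is free of caustics. By \eqref{friedmann} and \eqref{bound2} it satisfies
\begin{equation}
\Omega_\lambda\to\frac{2}{3\nu},\qquad \Omega_\phi\to1-\frac{2}{3\nu},
\end{equation}
uniformly in space, and these parameters differ from their background values by $O(\varepsilon\,t^{2-2\nu})$. For the value $\kappa^2\alpha=9$ used in \cite{Dutta}, we have $\nu\simeq2.10$ and $\Omega_\lambda\to0.32$, and the deviations decay as $t^{-2.19}$.

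This rate cannot be improved. The spherical solutions of Appendix \ref{app:coll} are global in this range, by Theorem \ref{thm:stab}. Near their center they have a scale factor $b\asymp a$ and $\Omega_\lambda+\Omega_\phi-1=\varepsilon/\dot b^2\asymp\varepsilon\,t^{2-2\nu}$.

For $0<\kappa^2\alpha\le1$, endpoint included, Theorem \ref{thm:coll} applies. The point $A_{5+}$ is then an attractor of the homogeneous system, but is unstable in the full theory. Equivalently, a scaling solution is stable precisely when its dark-energy fraction exceeds $1/3$.

\subsection{Mimetic gravity with a power-law or exponential potential}

Solutions of $\ddot u=\frac34Vu$ with fixed positive Cauchy data increase with $V$. Comparison with the inverse square case therefore gives a simple test when $t_f=\infty$:
\begin{itemize}
\item If $\liminf_{\phi\to\infty}\kappa^2\phi^2V>1$, then $a\ge ct^\nu$ for some $\nu>1$, and Theorem \ref{thm:stab} applies.
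\item If $\kappa^2\phi^2V\le1$ for large $\phi$, then $a\le Ct$, and Theorem \ref{thm:coll} applies.
\end{itemize}
Thus $V_0\phi^n$ is stable for $n>-2$ and unstable for $n<-2$, while $V_0e^{\alpha\phi}$ is stable for $\alpha\ge0$ and unstable for $\alpha<0$.

The analysis of \cite{Dutta} did not determine the final state for these potentials, and mentioned a Big Rip as a possibility. In the stable cases Theorem \ref{thm:stab} excludes any finite-time singularity, for the background and for all nearby inhomogeneous solutions.

\subsection{Mimetic gravity with $V(\phi)\propto(1+\beta\phi^2)^{-2}$}

If $\beta>0$, or if $\beta<0$ and the field starts beyond the pole, the potential decreases and falls off as $\phi^{-4}$. The backgrounds are then unstable.

If $\beta<0$ and $t_0<|\beta|^{-1/2}$, the field reaches the pole at $t_f=|\beta|^{-1/2}$. This is the phantom branch of \cite{Dutta}. Since $u\ge1$ and the interval is finite, both integrals in Theorem \ref{thm:stab} converge. Moreover,
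\begin{equation}
u(t)\ge\frac34\int_{t_0}^t(t-t')V(t')\,dt'\to\infty\qquad\text{as }t\to t_f ,
\end{equation}
so $a\to\infty$. Every small perturbation remains smooth up to $t_f$, and the left-hand side of \eqref{bound2} is $O(\varepsilon/a^2)$. The Big Rip is therefore nonlinearly stable. It occurs at the same value of $\phi$ everywhere, and no caustic precedes it.

\section{Cosmological implications}
\label{sec:implications}

The main attraction of the inverse square model is its constant late-time ratio of dark matter to dark energy. This property survives inhomogeneity whenever the expansion accelerates. The initial time in Theorem \ref{thm:stab} may lie deep in the radiation era, so the whole subsequent sequence of radiation, matter and scaling eras is stable.

For general potentials, neither acceleration nor the existence of an event horizon is the correct criterion. Consider, at large $\phi$ and without the fluid,
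\begin{equation}
\kappa^2V=\frac1{\phi^2}\left[1+\frac{4\sigma}{\ln\phi}+\frac{3\sigma^2-2\sigma}{(\ln\phi)^2}\right],\qquad \sigma>0 ,
\end{equation}
which has the solution $a\propto t(\ln t)^\sigma$. Here $\cI<\infty$ if and only if $\sigma>1/2$. For $0<\sigma\le1/2$ the universe accelerates forever and is nevertheless unstable. For $1/2<\sigma\le1$ it is stable, although it has no event horizon.

It is also instructive to compare with test dust on a fixed spacetime, for which $\int a^{-2}dt<\infty$ suffices \cite{Speck13}. In mimetic gravity the matter perturbation feeds back on the geometry through the term $\cR$ in \eqref{sysK}, and the criterion acquires an extra factor of $t$.

No sign condition on $\lambda$ enters Theorem \ref{thm:stab}. On the phantom branch $\bar\lambda$ becomes negative and the scalar perturbation is a ghost \cite{LSV}, yet this causes no classical instability for small smooth data. The theorem says nothing about quantum decay.

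Finally, the allowed size of the perturbations depends on the background. It is small when there is a long matter era, during which inhomogeneities grow. Our results do not imply that the actual universe, which is nonlinear on small scales, would be free of mimetic caustics.

\section{Conclusions}
\label{sec:conclusions}

We have extended the phase-space analysis of \cite{Dutta} from homogeneous perturbations to perturbations without any symmetry, at the fully nonlinear level. The main results are:
\begin{itemize}
\item a necessary and sufficient stability criterion, $\cI<\infty$, for every non-negative potential in a universe of mimetic matter and comoving baryons;
\item global existence, absence of caustics and decay rates, also in the presence of a moving fluid;
\item a singularity theorem for non-increasing potentials that violate the criterion;
\item the sharp threshold $\kappa^2\alpha>1$ for the inverse square potential, with or without radiation.
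\end{itemize}

Some cases are not covered. We have not treated pressureless baryons moving relative to the mimetic flow, or fluids with $w>1/3$. With radiation, the narrow class of potentials with $\cI<\infty$ but infinite conformal time is undecided. When $\cI=\infty$ and a fluid is present, we have proved instability under arbitrarily small perturbations only for radiation and non-increasing potentials. For $0<w<1/3$ we have only the criterion \eqref{overdense}.

\appendix

\section{Appendix: the background solutions}
\label{app:bg}

We prove Lemma \ref{lem:bg}. Equation \eqref{ldot} gives $\frac d{dt}[a^3(\bar\lambda+V)]=3Ha^3V$, and the bracket is initially positive. As long as $H>0$ we therefore have
\begin{equation}
3H^2\ge\bar\lambda+V\ge ca^{-3},\qquad w\bar\rho\le H^2 .
\end{equation}
Then \eqref{friedmann} implies $-2H^2\le\dot H\le V/2$. Hence $H$ stays positive and finite on $[t_0,t_f)$, with $H\ge c/\tau$. The first inequality also gives $\dot a^2\ge c/a$. It follows that $a^{3/2}\ge c\tau$ and $\bar\rho\le C\tau^{-2-2w}$.

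Put $y=a^{3/2}$ and $z=\dot u/u-\dot y/y$. Since $\ddot y=\frac34(V-w\bar\rho)y$,
\begin{equation}
\frac d{dt}(uyz)=\tfrac34w\bar\rho\,uy .
\label{wronskian}
\end{equation}
From $\ddot u\ge0$ we get $\dot u/u\ge1/\tau$, and we know that $\dot y/y\ge c/\tau$. Thus $uy/\tau^{1+c}$ is non-decreasing, where we may take $c<2w$ if the fluid is present. Integrating \eqref{wronskian} gives
\begin{equation}
|z|\le \frac{C}{\tau^{1+c}}\Big(1+\int_{t_0}^t\tau^{1+c}\bar\rho\,dt'\Big)\le\frac{C}{\tau^{1+c}} .
\end{equation}
This is integrable, so $\ln(u/y)$ is bounded. \qed

\section{Appendix: local existence}
\label{app:local}

We use the following standard theorem \cite{Kato,Majda}. A quasilinear symmetric hyperbolic system with smooth coefficients and smooth periodic data has a unique smooth local solution, in both time directions. The solution continues as long as it is bounded in $C^1$ and stays in a compact subset of the domain of the coefficients. On compact time intervals it depends continuously on the data.

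To reach this form we use Ashtekar's complex connection, whose hyperbolicity was established in \cite{ILR,YS}. A real vacuum formulation in the same gauge was given in \cite{FS}. We supply the version with mimetic matter and a fluid.

Let $k^i=k_{ij}\omega^j$, and define
\begin{equation}
\mathcal A^i=\gamma^i+\ii k^i,\qquad
F^i=d\mathcal A^i+\tfrac12\epsilon_{ijk}\mathcal A^j\wedge\mathcal A^k,\qquad \star F^i=B_{ij}\omega^j .
\end{equation}
We regard $\omega^i$ and $\mathcal A^i$ as independent unknowns. For the moment $k_{ij}$ need not be symmetric, and the connection $D$ defined by $\gamma$ may have torsion. The reduced system is
\begin{equation}
\begin{gathered}
\dot\omega^i=k^i,\qquad \dot{\mathcal A}^i=X_{ij}\omega^j,\\
X_{ij}=-\ii B_{ij}+\ii\big[S_{ij}-\tfrac12(\mu+S)\delta_{ij}\big]-\epsilon_{ijl}J_l ,
\end{gathered}
\label{reduced}
\end{equation}
together with \eqref{ldot} and \eqref{euler}, in which $k$ is replaced by its symmetric part.

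In coordinates, the principal part of the equation for $\mathcal A^i$ is $\sqrt h\,h^{ab}\dot{\mathcal A}^i_b+\ii\epsilon^{abc}\partial_b\mathcal A^i_c$, which is Hermitian. The fluid equations are symmetric and contain no derivatives of $\omega^i$ or $\mathcal A^i$. The other equations are ordinary differential equations. The system is therefore symmetric hyperbolic.

Define the constraint quantities
\begin{equation}
\mathcal T^i=d\omega^i+\epsilon_{ijk}\gamma^j\wedge\omega^k,\qquad \mathcal Z=k^i\wedge\omega^i,\qquad
\chi_0=\tr B+\mu,\qquad \chi_l=\epsilon_{lij}B_{ij}-\ii J_l .
\end{equation}
If $\mathcal T^i=\mathcal Z=0$, then $D$ is the Levi-Civita connection, $k$ is symmetric, and by \eqref{curv}
\begin{equation}
B_{ij}=R_{ij}+\theta k_{ij}-(k^2)_{ij}-\tfrac12\big(R+\theta^2-|k|^2\big)\delta_{ij}+\ii\epsilon_{jmn}D_mk_{in}.
\end{equation}
In that case $\chi_0=\chi_l=0$ is equivalent to \eqref{constraints}. Given this, the real and imaginary parts of the equation for $\mathcal A^i$ are \eqref{gdot} and \eqref{kdot}. It remains to show that the constraint quantities vanish if they do so initially.

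We write $\simeq$ for equality up to terms linear in the undifferentiated constraint quantities and their conjugates, with smooth coefficients. The matter equations are algebraically equivalent to the conservation laws, and so
\begin{equation}
(\partial_t+\theta)\mu+D_mJ_m+k_{mn}S_{mn}\simeq0,\qquad
(\partial_t+\theta)J_l+k_{lm}J_m+D_mS_{lm}\simeq0 .
\label{conserv}
\end{equation}
The definition of $X$ gives
\begin{equation}
\tr X=-\ii\chi_0-\tfrac\ii2(\mu+S),\qquad \epsilon_{lij}X_{ij}=-\ii\chi_l-J_l .
\label{Xparts}
\end{equation}
Differentiating $F^i\wedge\omega^j=B_{ij}\,\omega^1\wedge\omega^2\wedge\omega^3$ in time, and writing out the Bianchi identity for $F^i$, we find
\begin{align}
(\partial_t+\theta)B_{ij}&\simeq\epsilon_{jmn}\big(D_mX_{in}+\ii\epsilon_{ipq}k_{pm}X_{qn}\big)+B_{im}k_{jm},\label{Bdot}\\
0&\simeq D_jB_{ij}+\ii\epsilon_{ipq}k_{pj}B_{qj}.\label{bianchi}
\end{align}
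By \eqref{Xparts}, the trace of \eqref{Bdot} is
\begin{align}
(\partial_t+\theta)\tr B&\simeq D_m(\ii\chi_m+J_m)+\ii\theta\tr X-\ii k_{mn}X_{mn}+k_{mn}B_{mn}\nonumber\\
&\simeq \ii D_m\chi_m+D_mJ_m+k_{mn}S_{mn}.
\end{align}
Using also \eqref{bianchi}, its antisymmetric part is
\begin{align}
(\partial_t+\theta)\,\epsilon_{lij}B_{ij}&\simeq D_l\tr X-D_mX_{ml}-\ii k_{lm}J_m-\ii D_mB_{lm}\nonumber\\
&\simeq-\ii D_l\chi_0-\ii\epsilon_{lmn}D_m\chi_n-\ii\,(D_mS_{lm}+k_{lm}J_m).
\end{align}
The matter terms are removed by \eqref{conserv}, which leaves
\begin{equation}
\dot\chi_0\simeq\ii D_m\chi_m,\qquad \dot\chi_l\simeq-\ii D_l\chi_0-\ii\epsilon_{lmn}D_m\chi_n .
\end{equation}
Finally, \eqref{reduced} gives directly
\begin{equation}
\star\dot{\mathcal T}^i=\operatorname{Im}(\chi_0\delta_{il}+\epsilon_{ilm}\chi_m)\,\omega^l,\qquad
\star\dot{\mathcal Z}=\operatorname{Re}\chi_l\;\omega^l .
\end{equation}
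These equations form a linear homogeneous symmetric hyperbolic system, so zero data give the zero solution. The theorem quoted above therefore applies to the field equations \eqref{field}. \qed

\section{Appendix: proof of Theorem \ref{thm:stab}}
\label{app:stab}

We use an energy method in conformal time in which the terms proportional to $\cH$ provide dissipation, in the spirit of \cite{Oliynyk}. Write $\|\cdot\|=\|\cdot\|_s$. For $s\ge3$, $H^s$ is an algebra embedded in $C^1$, and for $|\mathbf m|\le s$
\begin{equation}
\big\|[\dm,f]\,\partial g\big\|_{L^2}\le C\|\partial f\|_{s-1}\|g\| .
\label{moser}
\end{equation}
Also $\|O(Y^n)\|\le C\|Y\|^n$ for bounded $\|Y\|$. Define
\begin{equation}
\cG^2=\|K\|^2+\|\Gamma\|^2,\qquad \cP=\|\cR\|,\qquad
\cF^2=\|E-\id\|^2+\sum_{|\mathbf m|\le s}\int(\dm Y)^T\mathsf M^0\,\dm Y\,d^3x,
\end{equation}
and $\cN^2=\cG^2+\cP^2+\cF^2$. For small $U$ we have $\cF\asymp\|E-\id\|+\|Y\|$.

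\subsection{Energy inequalities}

We claim that there is $\delta>0$ such that, whenever $\cN\le\delta$,
\begin{align}
\tfrac12(\cG^2)'+2\cH\|K\|^2&\le C\big[\|K\|(\cP+\cN\cG)+\varrho\,\cF\cG\big],\label{enG}\\
\|\cR'\|&\le C\big[\|K\|\cP+\cH\|K\|^2+\varrho\|K\|+\cH\varrho\,\cF\big],\label{enP}\\
\tfrac12(\cF^2)'+\tfrac12(1-3w)\cH\|U\|^2&\le C\big[\|K\|\cF+\|U\|\,\cN\cF\big].\label{enF}
\end{align}
No assumption on $\cI$ is made at this stage.

For \eqref{enG}, apply $\dm$ to \eqref{sysG} and \eqref{sysK}, contract with $\dm\Gamma$ and $\dm K$ respectively, and integrate. The principal terms combine into $-\epsilon_{jmn}E_m(\dm K_{ij}\,\dm\Gamma_{in})$. After an integration by parts this contributes at most $C\|E-\id\|\|K\|\|\Gamma\|$, and by \eqref{moser} so do the commutators. The remaining terms are estimated as products. Inequality \eqref{enP} follows directly from \eqref{sysR}.

For \eqref{enF}, equation \eqref{sysE} contributes $C\|K\|\cF$. We rewrite \eqref{sysY} as
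\begin{equation}
Y'+\mathsf L^a\partial_aY=-(1-3w)\cH\big[(0,U)+O(U^2)\big]+(\mathsf M^0)^{-1}\mathsf F,\qquad
\mathsf L^a=E^a_j(\mathsf M^0)^{-1}\mathsf M^j ,
\label{Ynormal}
\end{equation}
apply $\dm$, and pair with $\mathsf M^0\dm Y$. Note that the $\zeta\zeta$ entries of $\mathsf M^j$ and $\mathsf L^a$, and the off-diagonal blocks of $\mathsf M^0$, vanish at $U=0$. There are five contributions.
\begin{enumerate}
\item The term with $(\mathsf M^0)'$, whose $\zeta\zeta$ entry is $v\cdot U'$, is at most $C\|U'\|_{L^\infty}\|U\|\cF$. By \eqref{Ynormal}, $\|U'\|_{L^\infty}\le C[\cN+(1-3w)\cH\|U\|]$.
\item The term with $\partial_a(E^a_j\mathsf M^j)$ is at most $C\|U\|\cN\cF$, since the $\zeta\zeta$ entry is bounded by $C\|U\|$ and the other entries multiply a factor $\dm U$.
\item The $\zeta$ component of $[\dm,\mathsf L^a]\partial_aY$ has $L^2$ norm at most $C\cN\|U\|$. Its $U$ component has norm at most $C\cN\cF$, and is paired with a factor of norm at most $C\|U\|$. The total is again $C\|U\|\cN\cF$.
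\item The damping term, summed over $\mathbf m$, is at most $-(1-3w)\cH\|U\|^2(1-C\cF)$.
\item The source contributes at most $C(\|K\|+\|\Gamma\|\|U\|)\cF$.
\end{enumerate}
For small $\delta$, the terms $C(1-3w)\cH\|U\|^2\cF$ are absorbed by half of the damping. This proves \eqref{enF}.

\subsection{Global existence}

Add \eqref{enG}, \eqref{enF}, and \eqref{enP} multiplied by $\cP$. Since $\varrho$ is bounded,
\begin{multline}
\tfrac12(\cN^2)'+2\cH\|K\|^2+\tfrac12(1-3w)\cH\|U\|^2\\
\le C\big[\|K\|\cN+\|U\|\cN^2+(1+\cH)\varrho\,\cN^2+\delta\,\cH\|K\|^2\big].
\end{multline}
We use $C\|K\|\cN\le\cH\|K\|^2+C^2\cN^2/(4\cH)$ and $2\varrho\le\cH\varrho^2+1/\cH$. If $w<1/3$, the term $\|U\|\cN^2$ is absorbed by the fluid damping in the same way. If $w=1/3$, it is at most $C\cN^2$. After decreasing $\delta$ we obtain
\begin{equation}
(\cN^2)'+\cH\|K\|^2\le Cq\,\cN^2,
\end{equation}
where $q=\cH^{-1}+\cH\varrho$, with $1$ added to $q$ in the case of radiation.

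The function $q$ is integrable. Indeed, Lemma \ref{lem:bg} gives
\begin{equation}
\int\frac{d\eta}{\cH}=\int\frac{dt}{a^2H}\le C\cI,\qquad
\int\cH\varrho\,d\eta=\int\varrho\,\frac{da}{a}<\infty,\qquad
\int d\eta\asymp\int u^{-2/3}dt .
\end{equation}
Gr\"onwall's inequality and $\cN(t_0)\le C\varepsilon$ yield
\begin{equation}
\cN^2+\int\cH\|K\|^2d\eta\le C\varepsilon^2 .
\label{apriori}
\end{equation}
For small $\varepsilon$ this improves the assumption $\cN\le\delta$, which therefore holds as long as the solution exists. On compact time intervals, \eqref{apriori} bounds the unknowns of Appendix \ref{app:local} in $C^1$, keeps the frame invertible, and keeps $\rho$ away from zero. Hence the solution extends to $[t_0,t_f)$ and satisfies \eqref{bound1}.

\subsection{Asymptotics}

The Cauchy-Schwarz inequality and \eqref{apriori} give $\int\|K\|\,d\eta\le C\varepsilon$. By \eqref{sysE}, $E$ converges in $H^s$, and so does $a^{-2}h$.

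Equation \eqref{sysK} implies $\|(a^2K)'\|_{s-1}\le C\varepsilon a^2$. Since $a$ is increasing,
\begin{equation}
\|K\|_{s-1}\le\frac{C\varepsilon}{a^2}\Big(1+\int_{t_0}^ta\,dt'\Big)\le C\varepsilon\,\frac\tau a .
\end{equation}
Now \eqref{bound2} follows from $1/\cH\le C\tau/a$ and the identities
\begin{equation}
\frac kH-\id=\frac K\cH,\qquad \frac{\lambda-\bar\lambda}{H^2}=\frac{\cR}{\cH^2}+\frac{2\Theta}{\cH}.
\end{equation}

Let $t_f=\infty$. The integral of $\tau a^{-2}$ over $[\tau/2,\tau]$ is at least $\frac38\tau^2/a^2$ and tends to zero, so $\tau/a\to0$. Along a future-directed causal geodesic, let $\mathcal E$ be the derivative of $t$ with respect to an affine parameter, and let $\pi$ be the spatial part of the tangent. Since $|\pi|\le\mathcal E$ and $H>0$,
\begin{equation}
\frac{d\ln\mathcal E}{dt}=-\frac{k(\pi,\pi)}{\mathcal E^2}\le|k-H\id|=\frac{|K|}{a}.
\end{equation}
The right-hand side is integrable, so $\mathcal E$ is bounded. As the slices are compact, the geodesic reaches all values of $t$, and its affine length is infinite. \qed

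\section{Appendix: proof of Theorem \ref{thm:coll}}
\label{app:coll}

Throughout this appendix $\cI=\infty$. We first study the equation of a closed FRW patch with curvature $\xi$,
\begin{equation}
2b\ddot b+\dot b^2+\xi=Vb^2 .
\label{closed}
\end{equation}

\begin{lemma}\label{lem:closed}
If $\xi>0$, every solution of \eqref{closed} with $b(t_1)>0$, $t_1\ge t_0$, tends to zero at a finite time $t_*>t_1$. For fixed $b(t_1)$ and $\dot b(t_1)$, one has $\partial_\xi b\le0$ for $\xi\ge0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\mathcal J\equiv\int_{t_0}^\infty u(t)^{-2}\int_{t_0}^tu(t')^{2/3}\,dt'\,dt=\infty .
\end{equation}
Regard the increasing function $g=u^{2/3}$ as a function of $\tau$. Then $\mathcal J\ge\frac12\int_2^\infty\tau\,g(\tau/2)\,g(\tau)^{-3}d\tau$. The weighted arithmetic-geometric mean inequality gives
\begin{equation}
g(\tau)^{-2}\le\tfrac43\,g(\tau/2)\,g(\tau)^{-3}+\tfrac1{12}\,g(\tau/2)^{-2}.
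\end{equation}
Multiplying by $\tau$ and integrating, we obtain
\begin{equation}
\int_2^L\tau g^{-2}d\tau\le\tfrac83\mathcal J+\tfrac13\int_1^{L/2}\tau g^{-2}d\tau
\end{equation}
for every $L>2$. Thus $\mathcal J<\infty$ would imply $\cI<\infty$.

Now put $f=b^{3/2}/u$. Equation \eqref{closed} becomes $\frac d{dt}(u^2\dot f)=-\frac34\xi u^{2/3}f^{-1/3}$, that is
\begin{equation}
f(t)=f_0(t)-\frac{3\xi}4\int_{t_1}^tu(t')^{-2}\int_{t_1}^{t'}u(t'')^{2/3}f(t'')^{-1/3}\,dt''\,dt' .
\label{volterra}
\end{equation}
Here $f_0$ is fixed by the initial data. It is bounded, because $u\ge\tau$ makes $u^{-2}$ integrable. Hence $f$ is bounded above and $f^{-1/3}\ge c$. The divergence of $\mathcal J$ is unaffected by replacing $t_0$ with $t_1$, so $f$ cannot remain positive forever. Since $u^2\dot f$ is monotone, $f$ has a limit at the end of its interval of existence, and this limit must be zero.

Finally, differentiating \eqref{volterra} shows that $-\partial_\xi f$ solves a linear Volterra equation with non-negative kernel and source. It is therefore non-negative.
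\end{proof}

\subsection{Part (i)}

We use Lema\^itre-Tolman metrics with homogeneous pressure \cite{Szafron},
\begin{equation}
ds^2=dt^2-\frac{(\partial_r\mathsf R)^2}{1-\xi(r)r^2}\,dr^2-\mathsf R^2d\Omega^2 .
\label{ltb}
\end{equation}
Their Einstein tensor has no energy flux, and its radial and tangential pressures are
\begin{equation}
p_r=-\frac{2\mathsf R\ddot{\mathsf R}+\dot{\mathsf R}^2+\xi r^2}{\mathsf R^2},\qquad
p_\perp=p_r+\frac{\mathsf R\,\partial_rp_r}{2\,\partial_r\mathsf R}.
\end{equation}
Take $\mathsf R=r\,b(t;\xi(r))$, where $b$ solves \eqref{closed} with $b(t_0)=1$ and $\dot b(t_0)=H(t_0)$. Then $p_r=p_\perp=-V(t)$. With $\phi=t$ and $\lambda=G_{tt}-V$ this solves \eqref{field}, the last equation following from the Bianchi identity.

Choose $\xi(r)=\varepsilon\xi_0(r)$, with $\xi_0$ smooth and non-increasing, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. For $r\ge2$ the solution is the background, so it defines a solution on $\mathbb T^3$. Its initial data are $O(\varepsilon)$ close to those of the background in every Sobolev norm.

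Let $t_*$ be the collapse time for $\xi=\varepsilon$. By Lemma \ref{lem:closed}, for $t<t_*$ we have $b(t;\xi(r))\ge b(t;\varepsilon)>0$ and
\begin{equation}
\partial_r\mathsf R=b+r\,\frac{d\xi}{dr}\,\partial_\xi b\ge b>0 .
\end{equation}
So no shells cross, and the solution is smooth until $t_*$. In $r<1$ it is a closed FRW solution. There $\lambda+V\ge3\varepsilon/b^2$ and the Kretschmann scalar is at least $12\varepsilon^2/b^4$. Both diverge as $t\to t_*$.

\subsection{Part (ii)}

Along the flow line, $\lambda$ obeys \eqref{ldot}, and \eqref{ray} reads
\begin{equation}
\dot\theta=-\tfrac13\theta^2-\tfrac12\lambda+V-\Sigma,
\end{equation}
where
\begin{equation}
\Sigma=|k|^2-\tfrac13\theta^2+\tfrac12(1+3w)\rho+(1+w)\rho|U|^2\ge0 .
\end{equation}
Let $t_1$ be the value of $\phi$ at the given point. Solve \eqref{closed} with $b(t_1)=1$, $3\dot b(t_1)=\theta$ and $3\xi=\lambda+V-\theta^2/3>0$, all evaluated at that point. The functions
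\begin{equation}
\theta_*=3\dot b/b,\qquad \lambda_*=3(\dot b^2+\xi)/b^2-V
\end{equation}
satisfy the same two equations with $\Sigma=0$, and have the same initial values as $\theta$ and $\lambda$. By Lemma \ref{lem:closed}, $\lambda_*\to\infty$ at a finite time. Also $\lambda_*>0$, since $\frac d{dt}(b^3\lambda_*)=-b^3\dot V\ge0$.

The differences $x=\lambda-\lambda_*$ and $y=\theta_*-\theta$ vanish at $t_1$ and satisfy
\begin{equation}
\dot x=-\theta x+\lambda_*y,\qquad \dot y=-\tfrac13(\theta+\theta_*)\,y+\tfrac12x+\Sigma .
\end{equation}
This linear system has non-negative off-diagonal coefficients and a non-negative source, so $x,y\ge0$. Hence $\lambda\ge\lambda_*$. The flow line, which is a geodesic with proper time $\phi$, cannot be continued to $t_*$.

\subsection{Part (iii)}

Radiation makes $\bar\lambda+V-3H^2=-\bar\rho$ negative, so a small perturbation does not satisfy \eqref{overdense} at once. However, the definitions \eqref{variables} give
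\begin{equation}
a^2\big(\lambda+V-\theta^2/3\big)=\cR-\Theta^2/3-\varrho ,
\label{excess}
\end{equation}
and $\varrho\propto a^{-2}$ decays. We show that a positive $\cR$ persists until it exceeds $\varrho$.

At a time $t_1$, to be fixed below, prescribe
\begin{equation}
h=a^2e^{2\varepsilon\cos x^1}\delta,\qquad k=H\id,\qquad \rho=\bar\rho,\qquad U=0,\qquad \lambda=\bar\lambda+R/2 .
\end{equation}
These data satisfy \eqref{constraints}. They have $\cN\le C\varepsilon$, and $\cR=2\varepsilon e^{-2\varepsilon}\ge\varepsilon$ at the origin for small $\varepsilon$. Define $t_2$ by $\varrho(t_2)=\varepsilon/4$, so that $a(t_2)\asymp\varepsilon^{-1/2}$. The constants below are independent of $t_1$. Set
\begin{equation}
\cW^2=\cP^2+a^{-9/8}\cG^2+a^{-9/4}\cF^2,\qquad \mathcal K=a^{-9/16}\|K\| ,
\end{equation}
and assume that $\cW\le\delta a^{-7/4}$ on an initial part of $[t_1,t_2]$. Then $\cN\le a^{9/8}\cW\le\delta a^{-5/8}$, so \eqref{enG}--\eqref{enF} apply. The weights in $\cW$ are decreasing, and we find
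\begin{equation}
\tfrac12(\cW^2)'+2\cH\mathcal K^2\le C\Big[a^{-9/16}\mathcal K\cW+\delta\,\cH\mathcal K^2+\big(\cN+\varrho a^{9/16}+\cH\varrho a^{9/8}\big)\cW^2\Big].
\end{equation}
Lemma \ref{lem:bg} gives $1\le C\cH a^{1/2}$. Consequently each of
\begin{equation}
a^{-9/8}\cH^{-1},\qquad \cN,\qquad \varrho a^{9/16},\qquad \cH\varrho a^{9/8}
\end{equation}
is at most $C\cH a^{-1/8}$. Young's inequality then yields
\begin{equation}
(\cW^2)'+\cH\mathcal K^2\le C\cH a^{-1/8}\cW^2 .
\end{equation}
Since $\int_{t\ge t_1}\cH a^{-1/8}d\eta=8a(t_1)^{-1/8}\le8$, we conclude that
\begin{equation}
\cW^2+\int\cH\mathcal K^2d\eta\le C\varepsilon^2 .
\end{equation}
In particular $a^{7/4}\cW\le C\varepsilon^{1/8}$ up to $t_2$. For small $\varepsilon$ this improves the assumption, so the solution exists and obeys these bounds on all of $[t_1,t_2]$.

Inserting the bounds in \eqref{enP} gives $\|\cR'\|\le C\varepsilon\cH a^{-1/8}+Ca^{9/8}\cH\mathcal K^2$. Therefore
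\begin{equation}
\|\cR(t_2)-\cR(t_1)\|_{L^\infty}+\|\Theta(t_2)\|_{L^\infty}^2\le C\varepsilon\,a(t_1)^{-1/8}+C\varepsilon^{23/16}.
\end{equation}
Fix $t_1$ large, and then take $\varepsilon$ small, so that the right-hand side is at most $\varepsilon/2$. By \eqref{excess}, $a^2(\lambda+V-\theta^2/3)\ge\varepsilon/4$ at the origin at time $t_2$.

Because $\dot V\le0$, equation \eqref{ldot} preserves the positivity of $\lambda$. Thus $\bar\lambda(t_1)>0$, and for small $\varepsilon$ we have $\lambda>0$ at $t_1$ and hence at $t_2$. Condition \eqref{overdense} is satisfied.

Finally, $t_1$ is fixed. By continuous dependence, the solution extends backwards to $t_0$ for small $\varepsilon$, and its data there tend to those of the background in every Sobolev norm as $\varepsilon\to0$. \qed

\end{document}
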